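# Absence of bound states for TE-modes in line defects, outside a discrete set of frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a line defect in a two-dimensional photonic crystal can bring a TE-polarized wave to rest, that is, whether the divergence type operator modelling the waveguide can have an eigenvalue. The coefficients are only assumed to be bounded and measurable. We prove that each crystal determines a discrete set of frequencies outside which no line defect, of any shape, width or strength, has an eigenvalue. This set is empty for generic crystals, also within the class of crystals made of two materials. For every crystal and every defect profile, all but countably many defect strengths give no eigenvalue at all.

## 1. Introduction

A photonic crystal is a periodic dielectric medium. Light whose frequency lies in one of its band gaps cannot travel through it [14]. A line defect can create modes at such frequencies, and since they decay away from the defect, it serves as a waveguide. Conditions for the existence of these modes are given in [17] for strong defects. For TE-polarization, Brown et al. [6, 7] showed that arbitrarily weak defects suffice.

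Do these modes travel along the defect? They fail to do so when a guided band is flat, which means that the operator has an eigenfunction that is square integrable over the whole plane. The exclusion of such bound states for divergence type operators is posed as an open problem in [6, Section 7].

The closest earlier result is due to Hoang and Radosz [13], who excluded bound states for TM-polarization. Following the idea of Thomas [21], they continue the periodic Green's function to complex quasimomenta, and they conclude with a Neumann series. This last step requires the defect to be a lower order perturbation. Waveguides in asymptotically homogeneous surroundings are treated in [9]. For divergence type operators that are periodic in both directions, absolute continuity is known under regularity assumptions (see [16, 20]). With measurable coefficients, eigenvalues have been excluded near the bottom of the spectrum [3] and for generic coefficients [10]. None of these results covers a line defect in the discontinuous principal coefficient of a crystal.

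In this paper we treat arbitrary bounded measurable defects in arbitrary bounded measurable crystals. We use the analytic continuation of [13], together with two further ingredients.

The first replaces the Neumann series by a count of nodal lines. It relies on the multiplier, the quasiconformal change of variables and the maximum principle argument that Logunov, Malinnikova, Nadirashvili and Nazarov [18] introduced for the Landis conjecture. It also shows that, at large complex quasimomenta, the Floquet multipliers of every crystal are ordered like those of the Laplacian. This is a continuous counterpart of the Harnack property of spectral curves found by Kenyon, Okounkov and Sheffield [15].

The count excludes bound states only on particular sheets of the continued Green's function. The second ingredient shows that these sheets can be reached from the physical one. It is a deformation in the frequency, in the manner of the Zariski–van Kampen theorem. A discrete exceptional set enters at this point. We prove that it is empty generically, but we do not prove that it is empty for every crystal.

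## 2. Problem statement

In a non-magnetic material with dielectric function $\varepsilon(x,y)$, a time-harmonic TE-wave is described by one component $u$ of the magnetic field, which satisfies
$$-\nabla\cdot A\nabla u=\lambda u \tag{2.1}$$
with $A=\varepsilon^{-1}I$. Here $\lambda$ is the square of the frequency. We also admit anisotropic materials. A *medium* is a measurable real symmetric $2\times2$ matrix function $A$ on $\mathbb R^2$ with $\nu^{-1}\le A\le\nu$ for some $\nu\ge 1$.

### 2.1. Line defects

A *crystal* is a $\mathbb Z^2$-periodic medium $A_0$. A *line defect* in it is a medium $A_1$ such that, for some $R>0$,
$$A_1(x+1,y)=A_1(x,y),\qquad A_1(x,y)=A_0(x,y)\quad\text{for }|y|>R .$$
Let $L_i=-\nabla\cdot A_i\nabla$ be the self-adjoint operators in $L^2(\mathbb R^2)$ defined by the corresponding forms, and let $\Omega=(0,1)\times\mathbb R$. Our main result is the following.

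**Theorem 2.1.** *For every crystal $A_0$ there is a set $\mathcal E(A_0)\subset(0,\infty)$, without finite accumulation points, which contains every eigenvalue of $L_1$ for every line defect $A_1$ in $A_0$.*

The next two theorems remove the exceptional set, for typical crystals and for typical defects respectively.

**Theorem 2.2.** *Let $0<\varepsilon_-<\varepsilon_+$. Let $\mathcal C$ be the space of measurable periodic functions $\varepsilon_0$ with values in $[\varepsilon_-,\varepsilon_+]$, or the space of those with values in $\{\varepsilon_-,\varepsilon_+\}$, with the metric of $L^1((0,1)^2)$. For each $\Lambda>0$ we have $\mathcal E(\varepsilon_0^{-1}I)\cap[0,\Lambda]=\emptyset$ on an open dense subset of $\mathcal C$. Hence, for a residual set of crystals in $\mathcal C$, no line defect has any eigenvalue.*

**Theorem 2.3.** *Let $A_0$ be any crystal and let $\Lambda,R>0$.*

*(a) Let $A^t$, $0\le t\le1$, be line defects of width $R$ that depend analytically on $t$ in $L^\infty$, with $A^0=A_0$. Then only finitely many $t$ give an eigenvalue in $[0,\Lambda]$.*

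*(b) For each $\nu$ there is $\eta>0$ such that no line defect with constants $\nu,R$ and $\|A_1-A_0\|_{L^1(\Omega)}<\eta$ has an eigenvalue in $[0,\Lambda]$.*

**Remark 2.4.**

1. The theorems cover eigenvalues embedded in the bands as well as eigenvalues in gaps.
2. Part (a) applies to $\varepsilon_0+t(\varepsilon_1-\varepsilon_0)$. For all but countably many $t$ this medium has no eigenvalue at all.
3. Part (b) covers defects of small amplitude and defects of small width. In particular, the modes that sufficiently weak defects create according to [6, 7] are truly guided.

## 3. The periodic Green's function and its continuation

Let $z,w\in\mathbb C^*$ and $\lambda\in\mathbb C$. A function is *$z$-quasiperiodic* if $u(x+1,y)=zu(x,y)$. A *Bloch solution* is a nonzero $z$-quasiperiodic weak solution of $(L_0-\lambda)\psi=0$ with $\psi(x,y+1)=w\psi(x,y)$. We then call $w$ a *multiplier over $z$*, and we denote the set of these multipliers by $M(z,\lambda)$. Throughout,
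$$z=e^{\tau+i\xi},\qquad \sigma=\log|w| .$$

After multiplication by an exponential, the Bloch problem becomes a holomorphic family of Fredholm operators of index zero on the torus. So the set of triples $(z,w,\lambda)$ with $w\in M(z,\lambda)$ is locally the zero set of a holomorphic function. In particular, $M(z,\lambda)$ is either discrete or all of $\mathbb C^*$. We show in Section 6 that it is discrete whenever $\lambda$ is real. Also $M(\bar z,\bar\lambda)=\overline{M(z,\lambda)}$.

We shall use the following continuity property.

**(C)** Let $(z_n,\lambda_n)\to(z,\lambda)$, with $M(z,\lambda)$ discrete. Let crystals with a common $\nu$ converge to $A_0$ in $L^1$ or, more generally, in the sense of H-convergence [2]. Then every point of $M(z,\lambda)$ is a limit of multipliers of the approximating problems. Conversely, if such multipliers converge in $\mathbb C^*$, the limit lies in $M(z,\lambda)$, and a subsequence of their normalized Bloch solutions converges locally uniformly to a Bloch solution.

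Indeed, the compact resolvents on the torus converge in norm. The operator Rouché theorem [12] gives the first assertion, and the De Giorgi estimates give the second.

**Definition 1.** Let $M(z,\lambda)$ be discrete. A *selection* is a subset $S\subset M(z,\lambda)$ that contains all multipliers of sufficiently small modulus and none of sufficiently large modulus. It is a *cut* if it consists of the multipliers inside a circle $|w|=\rho$ that contains no multiplier.

Given $P=(z,\lambda,S)$, choose a cycle $\Gamma$ in $\mathbb C^*\setminus M(z,\lambda)$ which winds once around $0$ and around each point of $S$, and not around the other multipliers. The same cycle defines selections for all nearby $(z,\lambda)$. This makes the set $\mathcal R$ of all triples $P$ a complex manifold with local coordinates $(z,\lambda)$. We write $\mathcal R_\lambda$ for the Riemann surface obtained by fixing $\lambda$. Two selections are *connected* if they lie in the same component of $\mathcal R_\lambda$.

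Let $f\in H^{-1}_{\rm loc}$ be $z$-quasiperiodic and supported in $|y|\le R$. For $w\notin M(z,\lambda)$, let $v(w)$ be the solution of
$$(L_0-\lambda)v(w)=\sum_{m\in\mathbb Z}w^{-m}f(x,y+m)$$
which is multiplied by $z$ and $w$ under the two unit translations. It is meromorphic in $w$. The continued Green's operator is defined by
$$G(P)f=\frac1{2\pi i}\int_\Gamma v(w)\,\frac{dw}{w}. \tag{3.1}$$
It satisfies $(L_0-\lambda)G(P)f=f$. Translating $G(P)f$ by $m$ in the $y$-direction inserts a factor $w^m$ in the integral.

## 4. Birman–Schwinger-type reformulation

Let $B=A_0-A_1$ and $\mathcal H=L^2((0,1)\times(-R,R);\mathbb C^2)$. We extend $F\in\mathcal H$ by zero for $|y|>R$ and $z$-quasiperiodically in $x$, and we write $DF=-\nabla\cdot F$. The operator
$$T(P)=I-B\,\nabla G(P)D$$
on $\mathcal H$ is holomorphic on $\mathcal R$. If $T(P)F=0$ with $F\ne0$, then $u=G(P)DF$ satisfies $B\nabla u=F$. So $u$ is a nonzero solution of $(L_1-\lambda)u=0$.

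**Lemma 4.1.** *Let $z=e^{ik}$. Then $e^{-ikx}T(P)e^{ikx}=T_*-B\mathcal K$, where $\mathcal K$ is compact and independent of $A_1$, and $T_*$ is invertible with $\|T_*^{-1}\|\le C(\nu)$. In particular, $T(P)$ is Fredholm of index zero.*

*Proof.* Let $G_i=(L_i+1)^{-1}$ act on functions of period 1 in $x$. By the resolvent identity, $T_*=I-B\nabla G_0D$ has the inverse $I+B\nabla G_1D$.

Let $u=G(P)D(e^{ikx}F)$, and let $\eta(y)$ be a cutoff equal to 1 near $[-R,R]$. Then $(L_0+1)(e^{-ikx}\eta u)-DF$ is a sum of terms supported in a fixed strip. Each of them is either bounded in $L^2$ or the divergence of a bounded multiple of $u$. By Rellich's theorem they depend compactly on $F$ in $H^{-1}$. Hence $\mathcal KF=e^{-ikx}\nabla u-\nabla G_0DF$ defines a compact operator on $\mathcal H$. ∎

By the analytic Fredholm theorem, on each component of $\mathcal R_\lambda$ the operator $T$ is either invertible off a discrete set or nowhere invertible.

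**Lemma 4.2.** *Let $|z|=1$, let $\lambda$ be real, and let $u\neq0$ be a $z$-quasiperiodic solution of $(L_1-\lambda)u=0$ in $H^1(\Omega)$. Suppose that $S$ contains all multipliers with $|w|<1$ and none with $|w|>1$. Then $T(z,\lambda,S)$ is not invertible.*

*Proof.* Put $F=B\nabla u$, so that $(L_0-\lambda)u=DF$. The Floquet transform of $u$ in $y$ is square integrable on $|w|=1$ and equals $v(w)$ almost everywhere there. So $v$ has no pole on this circle, and $u=G(P)DF$. Hence $F\ne0$ and $T(P)F=0$. ∎

## 5. Rapidly growing solutions

In this section $A$ is any medium of period 1 in $x$, and $|\lambda|\le\nu$. Solutions of (2.1) are real and defined on the whole plane, which we identify with $\mathbb C$. Constants $c,C$ depend only on $\nu$, and $c_N,C_N$ also on an integer $N$. We use the following facts.

- Solutions are Hölder continuous, and positive solutions obey Harnack's inequality. On discs of radius at most $\delta_0(\nu)$ the maximum principle holds and a positive solution exists [11, Ch. 8]. A nonzero solution does not vanish on an open set [1].
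- A solution of a uniformly elliptic equation $\nabla\cdot(\tilde A\nabla v)=0$ is locally the real part of a quasiregular map $f$. This $f$ is a holomorphic function of any homeomorphic solution of the same Beltrami equation [5, Chs. 5, 16].
- $K$-quasiconformal homeomorphisms of $\mathbb C$ are quasisymmetric, with a modulus depending only on $K$. When normalized at two points they form a compact family [5, Ch. 3].

Fix $K=K(\nu)$ large enough for all $\tilde A=\phi^2A$ with $\frac12\le\phi\le2$. Let $\mathcal Q_N$ be the compact family of $K$-quasiconformal homeomorphisms $\chi=X+iY$ of $\mathbb C$ with $\chi(0)=0$ and $\chi(p+N)=\chi(p)+N$. By quasisymmetry, $\chi$ distorts distances larger than 1 by at most a factor $C_N$, both in the plane and on the cylinder $\mathbb C/N\mathbb Z$. In particular,
$$|X-x|\le C_N(1+|y|),\qquad c_N\le Y/y\le C_N\quad\text{for } |y|\ge C_N. \tag{5.1}$$

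**Definition 2.** Let $N\in\mathbb N$, $\tau\in\mathbb R$, and let $\epsilon_0\in(0,\frac1{10})$ be fixed below. A solution $u\not\equiv0$ is *admissible* if

1. $u(x+N,y)=e^{N\tau}u(x,y)$;
2. $|u|\le C_ue^{\tau x+C_u|y|}$ for some $C_u$;
3. $|u(p)|\le\epsilon_0\sup_{B_4(p)}|u|$ for all $p\in\mathbb C$.

**Lemma 5.1.** *If $\epsilon_0=\epsilon_0(\nu)$ is small enough, then every admissible $u$ satisfies*
$$u=\phi\operatorname{Re}\big[\gamma_\pm e^{\kappa_\pm\chi}(1+o(1))\big]\qquad(y\to\pm\infty), \tag{5.2}$$
*where $\frac12\le\phi\le2$, $\chi\in\mathcal Q_N$, $\gamma_\pm\ne0$, $\kappa_\pm=\tau-i\theta_\pm\ne0$ and $\theta_\pm\in\frac{2\pi}N\mathbb Z$. If $\theta_+\le\theta_-$, then $\theta_+=\theta_-=:\theta$, and in the whole plane*
$$u=\phi\operatorname{Re}(\gamma e^{\kappa\chi}),\qquad \kappa=\tau-i\theta\ne0,\quad\gamma\neq0 . \tag{5.3}$$
*If $\lambda=0$ and $\tau\ne0$, condition 3 is not needed.*

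*Proof.* **Step 1: removing $\lambda$ near the zero set.** This step follows [18]. Let $Z$ be the zero set of $u$ and $d=\operatorname{dist}(\cdot,Z)$. For $\delta\le\delta_0/6$ put $W=\{d<3\delta\}$ and $O=W\setminus Z$.

By the maximum principle, every circle of radius at most $6\delta$ centred on $Z$ meets $Z$. Apply Poincaré's inequality on these circles, and cover $W$ with bounded overlap by discs of radius $6\delta$ centred on $Z$. It follows that the Dirichlet realization of $-\nabla\cdot A\nabla$ in $O$ is bounded below by $\mu=c\delta^{-2}$.

Its heat kernel is bounded by $Ct^{-1}e^{-c|p-q|^2/t}$ (see [4]), and therefore also by $Ct^{-1}e^{-\mu t/2}$. Taking the geometric mean of these bounds and integrating, we find that its inverse $G_O$ has norm at most $C\delta^2$ on $L^\infty(O)$. Fix $\delta$ so that $\nu C\delta^2\le\frac14$, and put
$$\phi=\sum_{n\ge0}(\lambda G_O)^n1\ \text{ in }O,\qquad \phi=1\ \text{ elsewhere}.$$
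Then $\phi$ is $N$-periodic, lies between $\frac12$ and $2$, and solves (2.1) in $O$. It belongs to $H^1_{\rm loc}(\mathbb C)$, by exhaustion and Caccioppoli's inequality.

For $\eta\in C_c^\infty(W)$ we have $u\eta\in H_0^1(O)$. Test the equation for $\phi$ with $u\eta$ and the equation for $u$ with $\phi\eta$. Subtracting gives $\nabla\cdot(\phi^2A\nabla(u/\phi))=0$ in $W$. The Beltrami coefficient of the associated local quasiregular maps is well defined on $W$ and $N$-periodic. Extend it by zero, and let $\chi\in\mathcal Q_N$ solve the Beltrami equation. Then $U=(u/\phi)\circ\chi^{-1}$ is harmonic in $\chi(W)$.

Let $r(p)=\operatorname{diam}\chi(B_\delta(p))$, and define
$$Q(p)=\begin{cases}|\nabla U(\chi(p))|,& d(p)<\delta,\\ C_1|u(p)|/r(p),& d(p)\ge\delta.\end{cases}$$
If $d(p)=\delta$, then $U$ is harmonic and of one sign in $\chi(B_\delta(p))$, which contains a disc of radius $cr(p)$ about $\chi(p)$. So we can choose $C_1=C_1(\nu)$ such that $Q$ is upper semicontinuous.

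**Step 2: a local estimate.** We claim that there is $\ell=\ell(\nu)$ with the following property. If $d(p)\ge\delta$ and $H$ is a real affine function, then
$$\sup_{B_\ell(p)}Qe^{-H\circ\chi}>10\,Q(p)e^{-H(\chi(p))}. \tag{5.4}$$
For this step only, normalize so that $\chi(p)=0$, $r(p)=1$, $H(0)=0$ and $|u(p)|=1$.

By quasisymmetry there is $b=b(\nu)\ge1$ such that $|\chi|\le b$ on $B_4(p)$, and $r(q)\le b/2$ whenever $|\chi(q)|\le b$. Choose $\ell$ so that $\chi(B_\ell(p))$ contains the disc $|\zeta|\le2b$. Every point $\chi(q)$ lies within distance $r(q)$ of the closed set $\mathcal X=\chi(Z\cup\{d\ge\delta\})$.

Suppose that (5.4) fails, so that $Q\le10C_1e^{H\circ\chi}$ on $B_\ell(p)$. Consider a path of length at most $2b$ in the disc $|\zeta|\le2b$ that leads from $\chi(q)$ to $\mathcal X$. Integrating $\nabla U$ up to its first point in $\mathcal X$, we obtain
$$|u(q)|\le C\max_{\rm path}e^{H}. \tag{5.5}$$

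Write $\nabla H=se$ with $s\ge0$ and $|e|=1$. Choose $c\le\frac12$ so that $q=\chi^{-1}(-ce)$ lies in $B_{\delta/2}(p)$. By Harnack's inequality, $|u(q)|$ is bounded below. Take the path that goes from $-ce$ to $-be$ and then straight to the nearest point of $\mathcal X$. On it $H\le-cs$, so (5.5) gives $s\le C$.

Now apply (5.5) to any $q\in B_4(p)$, with the straight path to $\mathcal X$. This gives $|u|\le C$ on $B_4(p)$, which contradicts condition 3 once $\epsilon_0<1/C$.

**Step 3: counting points far from $Z$.** Suppose that $Q\le C_ue^{\tau X+a_\pm Y}$ for $\pm Y\ge0$. Let $p_1,\dots,p_n$, $n\ge1$, satisfy $d(p_i)\ge2\delta$, and let the numbers $Y(p_i)$ have mutual distances at least 1. We claim that
$$c_Nn\le a_+-a_-. \tag{5.6}$$

Put $h(\zeta)=\max\{\log|2\sin(\pi\zeta/N)|,-C_N\}$. If $C_N$ is large, then $h(\cdot-\chi(p_i))$ is harmonic outside the $N$-translates of $\chi(B_\delta(p_i))$, hence on $\chi(\{d<\delta\})$. The function $h-\pi|\operatorname{Im}\zeta|/N$ is bounded and decays exponentially in $|\operatorname{Im}\zeta|$. So there is $\beta=\beta(\nu,N)>0$, independent of $n$, such that
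$$H(\zeta)=\tau\operatorname{Re}\zeta+\tfrac12(a_++a_-)\operatorname{Im}\zeta+\beta\sum_ih(\zeta-\chi(p_i))$$
differs from an affine function by at most 1 on each set $\chi(B_\ell(p))$.

If $2\pi\beta n/N>a_+-a_-$, then $Qe^{-H\circ\chi}$ is $N$-periodic and tends to zero as $|y|\to\infty$. It therefore attains a positive maximum. On $\{d<\delta\}$ its logarithm is a subharmonic function of $\chi$. By the strong maximum principle and upper semicontinuity, the maximum is thus attained at some point with $d\ge\delta$. This contradicts (5.4), because $10>e^2$.

**Step 4: conclusion.** By condition 2, (5.1) and the interior gradient estimate, the hypothesis of Step 3 holds for some $a_\pm$. So $d<2\delta$ for large $|y|$, and $U$ is harmonic near both ends of the cylinder.

There $U$ has a Fourier expansion in terms $\operatorname{Re}(\gamma_\theta e^{(\tau-i\theta)\zeta})$ with $\theta\in\frac{2\pi}N\mathbb Z$. If $\tau=0$, the term with $\theta=0$ is replaced by an affine function of $\operatorname{Im}\zeta$. By condition 2 and unique continuation, the expansion has a leading term at each end. This is not the affine term, since $U$ has zeros arbitrarily far out. This proves (5.2).

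Step 3 now applies with $a_\pm=\theta_\pm$. If $\theta_+\le\theta_-$, it shows that $d<2\delta$ everywhere. Then $U$ is harmonic in the whole plane, and its expansion contains only terms with $\theta_-\le\theta\le\theta_+$. This gives (5.3).

If $\lambda=0$ and $\tau\ne0$, take $\phi=1$ and $W=\mathbb C$ from the start. Then $U$ is harmonic everywhere, and only the Fourier expansion is needed. ∎

We call a continuous function of the form (5.3) a *wave* of *index* $\theta$. Its zero set consists of the disjoint curves $\operatorname{Im}(\kappa\chi)+\arg\gamma\in\frac\pi2+\pi\mathbb Z$. They divide the plane into strips, and $u$ is unbounded at exactly one end of each strip. Seen when looking towards this end, translation by $N$ moves each strip $N\theta/\pi$ places to the right. Hence the index depends only on $u$.

**Lemma 5.2.**

*(a) Let $u_n$ be admissible waves with the same $\nu$ and $N$ and with bounded $\tau_n$. If $u_n\to u\not\equiv0$ locally uniformly, then $u$ is a wave, and $u_n$ has the same index as $u$ for large $n$.*

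*(b) Let $u$ satisfy (5.2). If constant multiples of $u(x,y+m_n)$, with $m_n\to\pm\infty$, converge locally uniformly to a nonzero limit, then the limit is a wave of index $\theta_\pm$.*

*(c) A real vector space of solutions in which every nonzero element is a wave has dimension at most 3.*

*Proof.* (a) The $\kappa_n$ are bounded, since otherwise the zeros of $u_n$ would become dense. They stay away from $0$ by condition 3, applied at a point where $\gamma_ne^{\kappa_n\chi_n}$ is real. Along a subsequence $\chi_n$ and $\kappa_n$ converge, and so do the $\gamma_n$, to a nonzero limit. The limits represent $u$ in the form (5.3). Since the indices lie in a discrete set, (a) follows.

(b) Apply the same compactness to the maps $\chi(\cdot+im_n)-\chi(im_n)\in\mathcal Q_N$.

(c) Let $\phi_0$ be a positive solution on a small disc about $0$. Then $u/\phi_0=\operatorname{Re}f_u$, where $f_u$ is quasiregular and $\operatorname{Im}f_u(0)=0$. The map $u\mapsto f_u$ is real linear.

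Take points $p_n\to0$, $p_n\ne0$. In a space of dimension 4 we can find unit vectors $u_n$ with $f_{u_n}(0)=f_{u_n}(p_n)=0$, since these are three real conditions. For a limit $u$, the map $f_u$ is nonconstant and has a zero of local degree $m\ge2$ at $0$. Near $0$ the zero set of $u$ is then homeomorphic to that of $\operatorname{Re}\zeta^m$. This is impossible for a wave. ∎

## 6. The multipliers at infinity

We return to the crystal, with $\lambda$ real and $|\lambda|\le\nu$. Fix $\tau_0>0$ with $15e^{-\tau_0}\le\epsilon_0$.

Let $u$ be the real part of a sum of two functions that are quasiperiodic in a coordinate direction $e$. Then $u$ is annihilated by $\prod_{i=1}^4(1-\zeta_i^{-1}E)$, where $E$ is translation by $e$ and the $\zeta_i$ are the two quasiperiodicity factors and their conjugates. If all $|\zeta_i|\ge e^{\tau_0}$, this gives
$$|u(p)|\le15e^{-\tau_0}\max_{1\le j\le4}|u(p+je)|,$$
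which is condition 3. Replacing $e$ by $-e$ covers the case where all $|\zeta_i|\le e^{-\tau_0}$.

Call $z$ *rational* if $\xi\in\pi\mathbb Q\cap(0,\pi)$. Let $\psi$ be a Bloch solution over a rational $z$, with $\max(|\tau|,|\sigma|)\ge\tau_0$. For $\gamma\ne0$ the function $u=\operatorname{Re}(\gamma\psi)$ is admissible, with any $N$ such that $z^N>0$. There are $m_n\to\infty$ with $(w/|w|)^{m_n}\to1$, so $u$ is a limit of its own normalized translates. By Lemma 5.2(b) it is a wave. By Lemma 5.2(a) its index $\theta(\psi)$ does not depend on $\gamma$.

The maximum of $|u|$ on $[0,N]\times[m,m+1]$ is comparable both to $e^{\sigma m}$ and to $e^{\operatorname{Re}(\kappa\chi(im))}$. So (5.1) gives
$$\sigma=s_1\tau+s_2\,\theta(\psi),\qquad|s_1|\le C_N,\quad c_N\le s_2\le C_N. \tag{6.1}$$

**Lemma 6.1.** *Let $\psi_1,\psi_2$ be linearly independent Bloch solutions over rational points $z_1,z_2$ of the same modulus $e^\tau$. Assume that $|\tau|\ge\tau_0$, or that $\sigma_1,\sigma_2\ge\tau_0$, or that $\sigma_1,\sigma_2\le-\tau_0$. Then $\sigma_1\ne\sigma_2$, and $\theta(\psi_1)-\theta(\psi_2)$ has the sign of $\sigma_1-\sigma_2$.*

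*If $\lambda=0$, then $\sigma_1\neq\sigma_2$ holds whenever $\tau\ne0$.*

*Proof.* The functions $\operatorname{Re}(\gamma_1\psi_1+\gamma_2\psi_2)$ form a real space of dimension 4, because $z_1,z_2$ lie in the upper half-plane. Its nonzero elements are admissible.

If $\sigma_1=\sigma_2$, each of them is a limit of its own normalized translates, hence a wave. This contradicts Lemma 5.2(c). The same argument proves the last statement.

Let $\sigma_1>\sigma_2$ and $\gamma_1\gamma_2\ne0$. By Lemma 5.2(b), $\theta_+=\theta(\psi_1)$ and $\theta_-=\theta(\psi_2)$. If $\theta(\psi_1)\le\theta(\psi_2)$, then Lemma 5.1 again makes every nonzero element a wave, which is impossible. ∎

In particular, the index depends only on $(z,w)$. It also follows that $M(z,\lambda)$ is discrete for every $z$. Otherwise we could take two rational multipliers of the same large modulus over $z$, and contradict Lemma 6.1 with $x$ and $y$ interchanged.

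Let $\Pi_j=\mathbb C^*\setminus(-1)^j\mathbb R_+$.

**Proposition 6.2.** *There is $J=J(\nu)$ with the following properties.*

*(a) If $z$ is non-real and $|\tau|\ge\tau_0$, the multipliers form a sequence $w_j(z,\lambda)$, $j\in\mathbb Z$, with strictly increasing moduli.*

*(b) For $|j|\ge J-1$, the $w_j$ extend to all non-real $z$, and their moduli remain strictly increasing. For $|\tau|\le\tau_0$ we have $|w_{1-J}|<1<|w_{J-1}|$, and all other multipliers lie strictly between $w_{1-J}$ and $w_{J-1}$ in modulus.*

*(c) The $w_j$ are continuous in $(z,\lambda,A_0)$ in the sense of (C), and $w_j(\bar z)=\overline{w_j(z)}$.*

*(d) Let $z\in\Pi_j$, and assume $|j|\ge J$ or $|\tau|\ge\tau_0$. Then there is a circle $|w|=\rho$, free of multipliers, which separates $w_{j-1}$ from $w_j$ at all nearby non-real points where they are defined.*

We refer to the circle in (d) as the *$j$-th circle*.

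*Proof.* First fix a rational angle $\xi$. By (C) and Lemma 5.2(a), multipliers persist under deformations of $A_0$, $\lambda$ and $\tau$, and they keep their index as long as $\max(|\tau|,|\sigma|)\ge\tau_0$. By (6.1), a multiplier of given index cannot escape to $0$ or $\infty$.

So for $|\tau|\ge\tau_0$ the set of indices is unchanged when $(A_0,\lambda)$ is deformed linearly to $(I,0)$. The Bloch solutions of the Laplacian are $e^{\kappa(x\pm iy)}$ with $e^\kappa=z$. Their indices form the set $\pm\xi+2\pi\mathbb Z$, and $\sigma=\theta$ for them. Let $\theta_j(\xi)$ be the element of this set in $(j\pi,(j+1)\pi)$, and let $w_j$ be the multiplier of index $\theta_j(\xi)$.

Next let $|\tau|\le\tau_0$, and put $\theta_*=(J-\frac52)\pi$. Choose $J$ so large that (6.1), with $N=4$, forces $\pm\sigma>\tau_0$ for the multipliers of index $\pm\theta_*$ over the ray $\xi=\pi/2$. These two multipliers then persist as $\tau$ runs from $\tau_0$ to $-\tau_0$. By Lemma 6.1, no multiplier over a rational point can cross them in modulus. Hence those lying beyond them persist as well, and their indices are exactly the $\theta_j(\xi)$ with $|\theta_j(\xi)|>\theta_*$.

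For fixed $\tau$ and $\lambda$, Lemma 6.1 now shows that $\sigma$ is a strictly increasing function $\sigma(\theta)$ of the index. It is defined on $\pi(\mathbb Q\setminus\mathbb Z)$, restricted to $|\theta|\geq\theta_*$ if $|\tau|<\tau_0$.

Finally let $z$ have any argument $\xi\in[0,\pi]$, and extend $\theta_j$ continuously to this interval. We have $\theta_{j-1}(\xi)<\theta_j(\xi)$ exactly when $z\in\Pi_j$. In that case choose $\theta\in\pi(\mathbb Q\setminus\mathbb Z)$ strictly between these numbers, and put $\rho=e^{\sigma(\theta)}$.

By (C), the multipliers over $z$ are the limits of those over rational points of the same modulus. By strict monotonicity, none of them lies on $|w|=\rho$. This circle therefore stays free of multipliers under small changes of $(z,\lambda,A_0)$. Over nearby rational points it separates $w_{j-1}$ from $w_j$, since indices are locally constant.

If $z$ is non-real, there is exactly one multiplier between consecutive circles. There is at least one by compactness, and two would persist to nearby rational points. This defines $w_j$ in the upper half-plane, and conjugation defines it in the lower one. All the assertions follow. ∎

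Let $a<b$ have the same parity, and consider a region in which the $a$-th and $b$-th circles exist. We call the multipliers between these circles the *window* $[a,b)$. By the Weierstrass preparation theorem they are the roots of a monic polynomial in $w$ with generically simple roots. Its coefficients are holomorphic in $(z,\lambda)$ near each point of the region, also for complex $\lambda$. By Proposition 6.2(a) its degree is $b-a$, and its discriminant does not vanish identically in $z$ for any real $\lambda$.

In particular, consider the half-axis $(-1)^j\mathbb R_+$ with $|\tau|\ge\tau_0$. Near it, $w_{j-1}$ and $w_j$ are the roots of a real quadratic polynomial with discriminant
$$d_j=(w_j-w_{j-1})^2 .$$
Continuation across this half-axis interchanges the labels $j-1$ and $j$ where $d_j<0$, and preserves them where $d_j>0$.

**Lemma 6.3.** *Let $\lambda$ range over an interval in $[-\nu,\nu]$. Let $z(\lambda)$ and $w(\lambda)\in M(z(\lambda),\lambda)$ be real and continuous, with $|\tau|\ge\tau_0$. Then $\tau$ is bounded.*

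*Proof.* There are real Bloch solutions with these multipliers. Each is admissible with $N=2$, and translation by $2i$ multiplies it by a positive constant. So it is a wave, and this translation also shifts its strips by a fixed number of places. Hence there is $\theta'\in\frac\pi2\mathbb Z$ with
$$\operatorname{Im}(\kappa\chi(x+iy))=-\theta x+\theta'y+O(1)\qquad(x,y\in2\mathbb Z).$$
By the compactness argument of Lemma 5.2(a), the pair $(\theta,\theta')$ is a locally constant function of the solution. The nonzero real Bloch solutions with given multipliers form, up to sign, a connected set. So $(\theta,\theta')$ is constant along the family. Since $\chi$ distorts large distances by a bounded factor, $|\tau|\le|\kappa|\le C(|\theta|+|\theta'|)$. ∎

The next result takes the place of the Neumann series. It holds for defects of any strength.

**Proposition 6.4.** *Let $\nu$ be an ellipticity bound for both $A_0$ and $A_1$, with $|\lambda|\le\nu$. If $z$ is rational, $\tau\ge\tau_0$ and $S$ is a cut, then $T(z,\lambda,S)$ is invertible.*

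*Proof.* Otherwise there is a nonzero solution $u_1=G(P)DF$ of $(L_1-\lambda)u_1=0$. In (3.1) we may take a circle for $\Gamma$. The function $u=\operatorname{Re}u_1$ is admissible for the medium $A_1$.

By (5.2), $u$ does not decay faster than exponentially at either end. Shifting $\Gamma$ therefore shows that $v(w)$ has poles both inside and outside $\Gamma$. Let $w_+$ be the largest pole inside and $w_-$ the smallest pole outside, in modulus. They are unique by Proposition 6.2(a). The residue theorem gives
$$u_1(x,y+m)=m^{n_\pm}w_\pm^m\big(\psi_\pm(x,y)+o(1)\big)\qquad(m\to\pm\infty)$$
locally uniformly, where $n_\pm\ge0$ and $\psi_\pm$ are Bloch solutions with multipliers $w_\pm$.

By Lemma 5.2(b), $\theta_\pm=\theta(\psi_\pm)$. Since $|w_+|<|w_-|$, Lemma 6.1 gives $\theta_+<\theta_-$. This contradicts Lemma 5.1. ∎

## 7. Absence of bound states

We now connect the selections of Lemma 4.2 to the cuts of Proposition 6.4. Consider a window $[a,b)$ with $a\le-J$ and $b\ge J$. It is defined over the slit plane $\Pi_a$, and we denote its discriminant by $\Delta(z,\lambda)$. For real $\lambda$, the non-real zeros of $\Delta$ do not depend on the window. They lie in $|\tau|<\tau_0$ and are finite in number, since the two slit planes cover $\mathbb C^*$. We call the other non-real points *ordinary*.

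If $|z|=1$ and $\operatorname{Im}\lambda>0$, then no multiplier has modulus 1, by self-adjointness. For real $\lambda$ and an ordinary $z$ on the unit circle, define the *outgoing selection* as the limit of the cuts $\{|w|<1\}$ at $\lambda+i\epsilon$, as $\epsilon\downarrow0$. The limit exists, because the multipliers in the window are holomorphic near $(z,\lambda)$. It is continuous along each arc of ordinary points, and it satisfies the hypothesis of Lemma 4.2.

**Definition 3.** A real $\lambda$ is *regular* if every outgoing selection is connected to cuts over non-real points of arbitrarily large modulus. We let $\mathcal E(A_0)$ be the set of all $\lambda\ge0$ that are not regular.

This definition involves only the crystal. By Proposition 6.2, it is enough to reach one cut over a non-real point with $\tau\ge\tau_0$.

### 7.1. Dependence on the frequency

Fix $\lambda_0\in(-\nu,\nu)$. Choose $\alpha\in\pi\mathbb Q\cap(0,\pi)$ so that the rays $\arg z=\pm\alpha$ consist of ordinary points for $\lambda_0$. The same is then true for all $\lambda$ in a compact interval $I\subset(-\nu,\nu)$ centred at $\lambda_0$.

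Label the multipliers over these rays by continuation from $\tau=\tau_0$. A selection over a ray is then a subset of $\mathbb Z$, and can be compared for different $\lambda\in I$.

**Lemma 7.1.** *If two such selections are connected for one $\lambda\in I$, then they are connected for all but finitely many $\lambda\in I$.*

*Proof.* The rays divide $\mathbb C^*$ into two closed sectors. A connecting path may be assumed to consist of finitely many pieces, each lying in one sector and having its ends on the rays. So it suffices to treat one sector $\Sigma$.

Choose a window $[a,b)$ defined over $\Sigma$, so large that both selections contain all labels below $a$ and none from $b$ on. Let $\mathcal M(\lambda)$ be the finite set of permutations of the window induced by paths in $\Sigma$ that have their ends on the rays and avoid the zeros of $\Delta(\cdot,\lambda)$. We record the initial and final ray with each permutation.

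The given path can be perturbed to avoid the zeros, and then it also avoids them for nearby $\lambda$. It is therefore enough to show that $\mathcal M(\lambda)$ is the same for all but finitely many $\lambda\in I$. By compactness we may work near a point $\lambda_*\in I$.

Choose $\tau_1\ge\tau_0$ so that $\Delta(\cdot,\lambda_*)$ has no zero on the boundary of $\Sigma_1=\Sigma\cap\{|\tau|\le\tau_1\}$. Let $\mathbb D$ be a small complex disc about $\lambda_*$. For $\lambda\in\mathbb D$ there are still no zeros on this boundary. For $\lambda\in\mathbb D\setminus\{\lambda_*\}$, the distinct zeros in $\Sigma_1$ move continuously and do not collide. This motion extends to an isotopy of $\Sigma_1$ that fixes the boundary. Since the punctured disc is connected, paths in $\Sigma_1$ induce the same permutations for all $\lambda\in\mathbb D\setminus\{\lambda_*\}$.

It remains to consider loops around the zeros with $\tau>\tau_1$. Those with $\tau<-\tau_1$ are treated in the same way. Let $\lambda$ range over a compact real interval $I_*\subset\mathbb D$ about $\lambda_*$. These zeros are real, and near them $\Delta$ is the product of the $d_j$ of the window and a nonvanishing factor. A loop around a zero interchanges $j-1$ and $j$ for exactly those $j$ for which $d_j$ has odd order there. These interchanges commute.

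We use Rellich's lemma [19]: if a monic polynomial with analytic coefficients has only real roots for all real values of the parameter, then its roots can be chosen analytic. So the zeros lie locally on finitely many analytic graphs $z=z(\lambda)$.

Each graph extends over all of $I_*$. Indeed, it cannot reach $\tau=\tau_1$. It cannot escape to infinity either, by Lemma 6.3 applied to the real double root over it.

Along a graph each $d_j$ has a fixed multiplicity. So the graph determines a fixed product $g$ of interchanges. For any $\lambda\in I_*$, the loop around a zero induces the product of the elements $g$ of the graphs through that zero. Hence these loops generate a subgroup of the finite group $\mathcal G$ generated by all the $g$.

Finitely many graphs suffice to generate $\mathcal G$, and each of them meets other graphs for only finitely many $\lambda\in I_*$. For every other $\lambda$, the loops generate all of $\mathcal G$. Together with the paths in $\Sigma_1$, they generate $\mathcal M(\lambda)$. ∎

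**Lemma 7.2.** *The outgoing selection over $e^{i\alpha}$ has the same labels for all $\lambda\in I$. For all but finitely many $\lambda\in I$, every outgoing selection is connected to it.*

*Proof.* The labelled multipliers of a window over $e^{i\alpha}$ are holomorphic in $\lambda$ near $I$, and none has modulus 1 when $\operatorname{Im}\lambda>0$. This gives the first statement.

For the second, take one window for each sector. For all but finitely many $\lambda\in I$, the zeros of the discriminants on the unit circle continue holomorphically, without splitting, to nearby complex values of $\lambda$. Fix such a $\lambda$ and an ordinary $z$ with $|z|=1$.

At $\lambda+i\epsilon$, the cuts $\{|w|<1\}$ along the unit circle form a path of selections from $e^{i\alpha}$ to $z$. Perturb this path off the zeros. Then carry it to $\epsilon=0$ by an isotopy supported in small discs around them. ∎

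**Proposition 7.3.** *The set $\mathcal E(A_0)$ has no finite accumulation point and does not contain $0$.*

*Proof.* Let $\lambda=0$. For $|z|=1$, $z\ne1$, no multiplier has modulus 1. So all outgoing selections equal $\{|w|<1\}$ and are connected to one another.

Continue this cut outwards from $e^{i\alpha}$ along a rational ray of ordinary points. By the last statement of Lemma 6.1, different multipliers have different moduli for $\tau>0$. So the selection remains a cut, and $0$ is regular.

By Lemmas 7.1 and 7.2, if an interval $I$ as above contains one regular point, then all but finitely many of its points are regular. Any interval $[0,\Lambda]$ with $\Lambda<\nu$ is covered by a finite chain of such intervals with overlapping interiors, starting at $0$. Since $\nu$ may be taken arbitrarily large, the claim follows. ∎

### 7.2. Proof of Theorems 2.1 and 2.3

Let $\lambda$ be an eigenvalue of $L_1$. Apply the Floquet transform in $x$ to an eigenfunction. For a set of $z$ of positive measure on the unit circle, we obtain nonzero $z$-quasiperiodic solutions in $H^1(\Omega)$.

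The ordinary points of the circle form finitely many arcs. By Lemma 4.2 and the analytic Fredholm theorem, there is an arc such that $T$ is nowhere invertible on the component of $\mathcal R_\lambda$ containing its outgoing selections.

Suppose that $\lambda$ is regular. Then this component contains a cut $\{w_j:j<n\}$ with $\tau$ as large as we wish. By Proposition 6.2(d) we can move it within $\Pi_n$ to a rational point. This contradicts Proposition 6.4. Hence $\lambda\in\mathcal E(A_0)$, and Theorem 2.1 follows from Proposition 7.3.

For Theorem 2.3, choose one outgoing selection on each arc, for each of the finitely many $\lambda\in\mathcal E(A_0)\cap[0,\Lambda]$. This gives a finite set of points $P$ depending only on $A_0$ and $\Lambda$. By the argument above, a defect with an eigenvalue in $[0,\Lambda]$ makes one of the operators $T(P)$ non-invertible.

In case (a), each $T(P)$ is an analytic Fredholm family in $t\in[0,1]$ that equals the identity at $t=0$. So it is invertible for all but finitely many $t$.

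In case (b), let $B\to0$ in $L^1$ while remaining bounded in $L^\infty$. Then multiplication by $B$ tends to zero strongly, so $\|B\mathcal K\|\to0$ in Lemma 4.1. Hence all the $T(P)$ are invertible when $\|B\|_{L^1(\Omega)}$ is small. ∎

### 7.3. Proof of Theorem 2.2

Fix $\nu>\max(\Lambda,1,\varepsilon_+,1/\varepsilon_-)$, and consider the following condition on $(A_0,\lambda)$.

**(S)** For each $|j|\le J$ there are points $z,z'\in(-1)^j\mathbb R_+$ with moduli larger than $e^{\tau_0}$ such that $d_j(z)d_j(z')<0$, while $d_i(z)d_i(z')>0$ for all other $i\equiv j\pmod 2$ with $|i|\le J$.

*Condition (S) implies that $\lambda$ is regular.* Continue an outgoing selection within its half-plane to $\tau\ge\tau_0$. It then contains all labels below $-J$ and none from $J$ on. For $|j|<J$, a loop that crosses the real axis at $z$ and returns at $z'$ acts on such selections as the transposition of $j-1$ and $j$. These transpositions turn the selection into a cut.

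By Proposition 6.2 and (C), the $d_j$ are continuous in $(A_0,\lambda)$. So the property that (S) holds for all $\lambda\in[0,\Lambda]$ is open under H-convergence, and in particular in $\mathcal C$. It remains to prove that this property is dense.

*Density among smooth crystals.* Let $\varepsilon_0$ be smooth with values in $(\varepsilon_-,\varepsilon_+)$, and put $s=\varepsilon_0^{-1/2}$. The substitution $v=su$ turns (2.1) into
$$-\Delta v+qv=0,\qquad q=s^{-1}\Delta s-\lambda s^{-2}.$$
In this part $\Delta$ is the Laplacian. Let $\bar q$ be the mean of $q$. Put $\omega_j=J+1+j$ and $b_j=2\pi(-j,m)$, where $m$ is a large integer, and replace $s$ by
$$s_m=s\exp\Big(-\sum_{|j|\le J}2\omega_j|b_j|^{-2}\cos(b_j\cdot(x,y))\Big).$$
Then $s_m\to s$ uniformly, and the new potential is
$$q_m=q+\sum_{|j|\le J}2\omega_j\cos(b_j\cdot(x,y))+O(1/m).$$
All estimates below are uniform for $\lambda\in[0,\Lambda]$.

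We use the classical reduction to two resonant modes (see [8]). Fix $|j|\le J$, and write $z=(-1)^je^\tau$ and $w=(-1)^me^{\varsigma}$ with complex $\varsigma$. Expand $v$ in the functions $e^{\tau x+\varsigma y+i\beta\cdot(x,y)}$, where $\beta\in\pi(j,m)+2\pi\mathbb Z^2$. On these, $-\Delta$ has the symbol
$$-\big[\tau-\beta_2+i(\beta_1+\varsigma)\big]\big[\tau+\beta_2+i(\beta_1-\varsigma)\big].$$
At least one of the two factors has modulus $\ge\tau$.

If $\operatorname{Re}\varsigma=\pi(j\pm1)$, both factors have modulus at least $\pi$. So for large $\tau$ the circles $|w|=e^{\pi(j\pm1)}$ contain no multiplier. This remains true along the deformation $(s_m^t,t\lambda)$, $0\le t\le1$, to the Laplacian, because the potentials stay bounded. Hence the multipliers between these circles are $w_{j-1}$ and $w_j$.

Now take
$$\tau=\pi m+\frac{\bar q+r}{2\pi m},\qquad\varsigma=\pi j+\frac{\zeta}{2\pi m},$$
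with $r$ real and $r,\zeta$ bounded. For $\beta=\pm b_j/2$ the symbol equals $-(\bar q+r\pm i\zeta)+O(1/m)$. For all other $\beta$ it has modulus at least $cm$.

Eliminating the other modes leaves a $2\times2$ system. Its determinant is holomorphic in $\zeta$ and tends to $r^2+\zeta^2-\omega_j^2$ as $m\to\infty$. By Rouché's theorem, for $|r|\ne\omega_j$ there are two simple roots
$$\zeta=\pm\sqrt{\omega_j^2-r^2}+o(1).$$
The set of multipliers is invariant under conjugation, so $d_j(z)$ has the sign of $\omega_j^2-r^2$ for large $m$. The $\omega_i$ are distinct positive integers. So the two choices $r=\omega_j\pm\frac12$ give (S). Since smooth functions with values in $(\varepsilon_-,\varepsilon_+)$ are dense in the first space $\mathcal C$, the theorem follows for that space.

*Density among two-material crystals.* Let $\varepsilon_0$ take only the values $\varepsilon_\pm$. Choose a smooth $\varepsilon'$ as above, close to $\varepsilon_0$ in $L^1$, that satisfies (S) for all $\lambda\in[0,\Lambda]$.

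By the theory of two-phase composites [2, Chs. 1–2], there are periodic $\varepsilon_n$ with values in $\{\varepsilon_-,\varepsilon_+\}$ such that $\varepsilon_n^{-1}I$ H-converges to $\varepsilon'^{-1}I$. For large $n$ they satisfy (S) on $[0,\Lambda]$.

By the arithmetic and harmonic mean bounds, weak limits of $\varepsilon_n$ and of $1/\varepsilon_n$ are at least $\varepsilon'$ and $1/\varepsilon'$ respectively. Integrating the first inequality over $\{\varepsilon_0=\varepsilon_+\}$ and the second over $\{\varepsilon_0=\varepsilon_-\}$ gives
$$\limsup_n\|\varepsilon_n-\varepsilon_0\|_{L^1}\le C\|\varepsilon'-\varepsilon_0\|_{L^1}.$$
This proves density in the second space. Both spaces are complete, so the last assertion of the theorem follows from Baire's theorem. ∎

## 8. Concluding remarks and open problems

We have reduced the absence of bound states, for all line defects at once, to a property of the complex band structure of the crystal. That property holds at all frequencies outside a discrete set, and for generic crystals it holds at all frequencies.

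It remains open whether a bound state can occur at a point of $\mathcal E(A_0)$. We know no crystal for which this set is nonempty. A point of $\mathcal E(A_0)$ must violate (S), which constrains the sign changes of the discriminants $d_j$ along an entire half-line. Our deformation argument does not rule out such coincidences at isolated frequencies.

We have also not addressed singular continuous spectrum inside the bands of the crystal. Finally, the count of nodal lines uses that the equation is scalar, real and planar, so the full Maxwell system needs a different argument.
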